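\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{exmple}[thrm]{Example}
\newtheorem{ques}[thrm]{Question}
\numberwithin{equation}{section}

\newcommand{\Supp}{\mathrm{Supp}}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Numerical Pullbacks and the Hodge Index Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lehmann proved that a pseudo-effective divisor which is numerically trivial on all fibers of a fibration over a $\mathbb{Q}$-factorial base is numerically a pullback. We give a short proof using the projection formula and the Hodge index theorem. The same computation yields his theorem on divisors of numerical dimension zero along a general fiber.
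\end{abstract}

\maketitle

\section{Introduction}

By a \emph{fibration} we mean a surjective morphism with connected fibers between normal complex projective varieties. A divisor pulled back along a fibration has degree zero on every contracted curve. This note is about the converse.

\begin{ques}
Let $f: X \to Z$ be a fibration. Which $f$-numerically trivial divisors come from $Z$, up to numerical equivalence?
\end{ques}

Not all of them do (Example \ref{example}). The main theorem of \cite{Leh15} says that the pseudo-effective ones do.

\begin{thrm}[{\cite[Theorem 1.2]{Leh15}}] \label{every}
Let $f: X \to Z$ be a fibration with $Z$ $\mathbb{Q}$-factorial. Every pseudo-effective, $f$-numerically trivial $\mathbb{R}$-Cartier divisor $L$ on $X$ satisfies $L \equiv f^{*}D$ for some $\mathbb{R}$-Cartier divisor $D$ on $Z$.
\end{thrm}

When the hypothesis is imposed only on a general fiber, one has to change the model and pass to the positive part $P_{\sigma}$ of the divisorial Zariski decomposition. We state the result in its strong form, in terms of the numerical dimension $\nu$. It applies in particular when $L|_{F} \equiv 0$.

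\begin{thrm}[{\cite[Theorems 1.3 and 5.3]{Leh15}}] \label{general}
Let $f: X \to Z$ be a fibration with general fiber $F$, and let $L$ be a pseudo-effective $\mathbb{R}$-Cartier divisor on $X$ with $\nu(L|_{F}) = 0$. Then
\[
P_{\sigma}(\phi^{*}L) \equiv P_{\sigma}(g^{*}D)
\]
for some resolution $\phi: Y \to X$, some fibration $g: Y \to Z'$ birationally equivalent to $f$, and some pseudo-effective $\mathbb{R}$-Cartier divisor $D$ on $Z'$.
\end{thrm}

Our purpose is to give a simpler proof of Theorem \ref{every}, and to show that the method also gives Theorem \ref{general}.

Lehmann first proves Theorem \ref{every} for surfaces by means of the Zariski decomposition, and compares curves on $X$ by joining them with chains of surfaces. He then constructs $D$ by restricting to a multisection, flattening it, and averaging over a Galois closure. His is the only proof in this generality that we know of; later work such as \cite{LP20} and \cite{Zha26} takes his theorems as input. The closest other argument is that of Debarre, Jiang and Voisin \cite[Section 5]{DJV13}. For smooth varieties and relative dimension one, they show that a pseudo-effective class of degree zero on a general fiber is a combination of vertical divisors, using the Leray spectral sequence and a Lefschetz theorem of Hamm and L\^e. Related questions for cycles of any dimension are studied in \cite{FL16}.

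The proof of Theorem \ref{every} given here uses no Zariski decomposition, chains of surfaces, descent along finite maps, flattening, or very general points. They are all replaced by the computation of two intersection numbers.

\subsection{Outline}
Suppose that $X$ and $Z$ are smooth, that $r$ is the relative dimension, and that $H$ is very ample on $X$. We take $D = f_{*}(L \cdot H^{r})/(H^{r} \cdot F)$ and set $M = L - f^{*}D$. Pseudo-effectivity of $L$ is used just once, to show that $f_{*}(L^{2} \cdot H^{r-1})$ is pseudo-effective. Let $C$ be a general complete intersection curve on $X$, and let $W \supset C$ be the main component of $f^{-1}(f(C))$. The projection formula gives
\[
M \cdot H^{r} \cdot W = 0 \qquad \text{and} \qquad M^{2} \cdot H^{r-1} \cdot W \geq 0.
\]
Flatness is not needed here, because the error terms lie in fibers, where $M$ is numerically trivial. The Hodge index theorem gives $M|_{W} \equiv 0$. Hence $M \cdot C = 0$, and such curves detect numerical equivalence.

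Several ingredients are borrowed. The plan of testing a candidate $D$ against complete intersection curves is Lehmann's, as is the use of the negativity lemma on the base. So are the choice of model, the push-forward to $X$ and the last step in the proof of Theorem \ref{general}. For $r=1$ the formula for $D$ appears in \cite[Section 5]{DJV13}. The device of making a relatively positive divisor positive by adding a pullback is used in \cite[Lemma 2.4]{Leh15} and \cite[Section 4]{DJV13}. The pairing of Section \ref{pairingsection} is a numerical form of Deligne's pairing \cite{Del87}. The principle that a divisor with vanishing self-pairing should come from the base is familiar from the arithmetic Hodge index theorem; see \cite{YZ17} and \cite{Sha26}. No result of these papers is used below.

Section \ref{prelimsection} recalls standard facts and Section \ref{pairingsection} carries out the computation. Theorem \ref{every} is deduced in Section \ref{everysection} and Theorem \ref{general} in Section \ref{generalsection}.

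\section{Preliminaries} \label{prelimsection}

\subsection{Notation and standard facts}
Varieties, including curves, are integral and projective over $\mathbb{C}$. A \emph{divisor} is an $\mathbb{R}$-Cartier divisor. It is \emph{$f$-numerically trivial} if it has degree zero on each curve contracted by $f$, and \emph{$f$-exceptional} if the image of its support has codimension at least $2$. A divisor on a smooth variety is \emph{movable} if its class lies in the closed convex cone spanned by linear systems without fixed components. Ample divisors are movable, and movable divisors are pseudo-effective.

We use three textbook facts.
\begin{itemize}
\item[(A)] Given $f: X \to Z$, a $\mathbb{Q}$-Cartier divisor that is ample on every fiber becomes ample after adding $f^{*}A$, for $A$ sufficiently ample on $Z$ \cite[1.7.8 and 1.7.10]{Laz04}.
\item[(B)] Let $f: X \to Z$ be a morphism of smooth varieties and $R \subset Z$ a subvariety. The class $f^{*}[R]$ is represented by a cycle supported on $f^{-1}(R)$ which agrees with $[f^{-1}(R)]$ over the open set where $f$ is smooth \cite[Section 8.1]{Ful98}.
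\item[(C)] If $\mu$ is a resolution of a normal variety, then a divisor that is $\mu$-exceptional and $\mu$-numerically trivial is zero. This follows from the negativity lemma \cite[Lemma 3.39]{KM98}. (Such divisors form a vector space defined over $\mathbb{Q}$, so the case of $\mathbb{Q}$-divisors suffices.)
\end{itemize}

\subsection{The Hodge index theorem}
The following criterion is classical. We include the usual reduction to surfaces, since we need it for real coefficients on varieties that may not be normal.

\begin{lem} \label{hodge}
Let $M$ be a divisor on a variety $W$ of dimension $n \geq 2$. Each of the following conditions implies $M \equiv 0$.
\begin{enumerate}
\item $M \cdot H^{n-1} = 0$ and $M^{2} \cdot H^{n-2} \geq 0$ for some very ample $H$.
\item $M \cdot B^{n-1} = 0$ for every very ample $B$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $n=2$ this is the Hodge index theorem on a resolution of $W$, where the pullback of $H$ has positive square. Let $n \geq 3$ and let $C \subset W$ be a curve. For $m \gg 0$ the members of $|mH|$ containing $C$ embed $W \setminus C$, so by Bertini's theorem a general one is integral away from $C$. All its components have dimension $n-1 \geq 2$, so its cycle is a single subvariety with multiplicity one. This subvariety contains $C$ and inherits the hypotheses. By induction $M \cdot C = 0$.

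(2) Fix a very ample $H$. By homogeneity and continuity the hypothesis holds for all real ample classes, so $M \cdot (H+tM)^{n-1} = 0$ for small $t$. The constant and linear terms in $t$ give the hypotheses of (1).
\end{proof}

\subsection{Divisorial Zariski decompositions}
This subsection is needed only for Theorem \ref{general}. Let $\Gamma$ be a prime divisor on a smooth variety. For a big divisor $L$ one sets
\[
\sigma_{\Gamma}(L) = \inf \{ \mult_{\Gamma}\Delta \mid 0 \leq \Delta \sim_{\mathbb{R}} L \}.
\]
This extends to pseudo-effective $L$ as $\lim_{\epsilon \to 0^{+}} \sigma_{\Gamma}(L + \epsilon A)$ with $A$ ample. One then defines $N_{\sigma}(L) = \sum \sigma_{\Gamma}(L)\Gamma$ and $P_{\sigma}(L) = L - N_{\sigma}(L)$. We use the following basic properties from \cite{Nak04}.
\begin{itemize}
\item $N_{\sigma}(L)$ is an effective divisor depending only on the numerical class of $L$, and $P_{\sigma}(L)$ is the largest movable divisor that is $\leq L$ (Section III.1, especially III.1.14). In particular $L \leq L'$ implies $P_{\sigma}(L) \leq P_{\sigma}(L')$.
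\item If $L$ is pseudo-effective on a normal variety and $\pi$ is any resolution, then $\nu(L) = 0$ if and only if $P_{\sigma}(\pi^{*}L) \equiv 0$ (V.1.12 and V.2.7).
\end{itemize}
The next lemma is also standard; compare \cite[III.5.14]{Nak04}.

\begin{lem} \label{exceptional}
Let $\pi: Y \to X$ be a resolution of a normal variety, $L$ a pseudo-effective divisor on $X$, and $E \geq 0$ a $\pi$-exceptional divisor. Then $P_{\sigma}(\pi^{*}L + E) = P_{\sigma}(\pi^{*}L)$.
\end{lem}

\begin{proof}
Let $P$ and $N$ be the positive and negative parts of $\pi^{*}L + E$, and let $A$ be ample on $X$. The divisor $G = \pi^{*}(L+A) + E$ is big, and each effective $\Delta \sim_{\mathbb{R}} G$ satisfies $\Delta = \pi^{*}\pi_{*}\Delta + E \geq E$. Since $G - N = P + \pi^{*}A$ is movable, we obtain $E \leq N_{\sigma}(G) \leq N$. Thus $P \leq \pi^{*}L$, and so $P \leq P_{\sigma}(\pi^{*}L)$. Monotonicity gives the opposite inequality.
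\end{proof}

\section{A Pairing with Values on the Base} \label{pairingsection}

In this section $f: X \to Z$ is a fibration of smooth varieties with $\dim Z \geq 1$ and $r = \dim X - \dim Z \geq 1$. Let $U \subset Z$ be a dense open set over which $f$ is smooth, and let $F$ be a fiber over $U$. Fix a very ample divisor $H$ on $X$ and put $\delta = H^{r} \cdot F > 0$.

\begin{defn}
For divisors $L_{1}, L_{2}$ on $X$, set
\[
\pair{L_{1}}{L_{2}} = \frac{1}{\delta}\, f_{*}(L_{1} \cdot L_{2} \cdot H^{r-1}) \in N^{1}(Z).
\]
\end{defn}

For a curve $R$ and a divisor $A$ on $Z$, the projection formula gives
\begin{align}
\delta\, \pair{L_{1}}{L_{2}} \cdot R &= L_{1} \cdot L_{2} \cdot H^{r-1} \cdot f^{*}[R], \label{projcurve} \\
\delta\, \pair{L_{1}}{f^{*}A} &= (L_{1} \cdot H^{r-1} \cdot F)\, A. \label{projdiv}
\end{align}
By \eqref{projcurve}, the pairing is a symmetric bilinear map on $N^{1}(X)$.

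\begin{lem} \label{positive}
If $L_{1}$ is pseudo-effective and $L_{2}$ is movable (for instance ample), then $\pair{L_{1}}{L_{2}}$ is pseudo-effective.
\end{lem}

\begin{proof}
By bilinearity and continuity we may assume that $L_{1}$ is a prime divisor and that $L_{2}$ is an effective divisor not containing it. Then $L_{1} \cdot L_{2} \cdot H^{r-1}$ is represented by an effective cycle, and so is its push-forward.
\end{proof}

For a curve $R \subset Z$ meeting $U$, let $X_{R}$ be the closure of $f^{-1}(R \cap U)$. Since $f$ is smooth with connected fibers over $U$, this is an integral variety of dimension $r+1$. Both theorems rest on the following statement.

\begin{prop} \label{key}
Let $L$ be a divisor on $X$ with $L \cdot H^{r-1} \cdot F = 0$. Choose a divisor $D$ in the class $\pair{L}{H}$ and set $M = L - f^{*}D$. Let $R \subset Z$ be a curve meeting $U$ such that
\begin{enumerate}
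\item $\pair{L}{L} \cdot R \geq 0$, and
\item $L$ is numerically trivial on each fiber of dimension greater than $r$ that lies over a point of $R$.
\end{enumerate}
Then $M|_{X_{R}} \equiv 0$.
\end{prop}

\begin{proof}
By \eqref{projdiv} we have $\pair{H}{f^{*}D} = D$ and $\pair{L}{f^{*}D} = \pair{f^{*}D}{f^{*}D} = 0$ in $N^{1}(Z)$. Hence
\begin{equation} \label{normalized}
\pair{M}{H} = 0 \qquad \text{and} \qquad \pair{M}{M} = \pair{L}{L}.
\end{equation}
By (B) we can write $f^{*}[R] = [X_{R}] + \Xi$, where $\Xi$ is an $(r+1)$-cycle supported over the finite set $R \setminus U$. Each component of $\Xi$ lies in a fiber of dimension greater than $r$, so $M$ is numerically trivial on it by (2). Thus $\Xi$ contributes nothing to an intersection number that has $M$ as a factor, and \eqref{projcurve} gives
\begin{align*}
M \cdot H^{r} \cdot X_{R} &= \delta\, \pair{M}{H} \cdot R = 0, \\
M^{2} \cdot H^{r-1} \cdot X_{R} &= \delta\, \pair{L}{L} \cdot R \geq 0.
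\end{align*}
Now apply Lemma \ref{hodge} (1) to $X_{R}$.
\end{proof}

\section{Triviality on All Fibers} \label{everysection}

The standard example, also used in \cite{Leh15}, shows what pseudo-effectivity has to rule out.

\begin{exmple} \label{example}
Let $T$ be an elliptic curve and $f: T \times T \to T$ the first projection. Let $L$ be the diagonal minus $T \times \{0\}$. Then $L$ is $f$-numerically trivial, but $L^{2} = -2$, so $\pair{L}{L}$ has negative degree. A numerical pullback would have $\pair{L}{L} = 0$.
\end{exmple}

\begin{proof}[Proof of Theorem \ref{every}]
Suppose first that $X$ and $Z$ are smooth and that $0 < \dim Z < n = \dim X$. We use the notation of Section \ref{pairingsection}. Since $L \cdot H^{r-1} \cdot F = 0$, we can define $D$ and $M$ as in Proposition \ref{key}.

We claim that $\pair{L}{L}$ is pseudo-effective. For each rational $\epsilon > 0$, fact (A) provides a divisor $A$ on $Z$ such that $L + \epsilon H + f^{*}A$ is ample. (The $f$-numerically trivial classes form a subspace defined over $\mathbb{Q}$. So the class of $L$ is a convex combination of rational ones $L_{i}$, and (A) applies to each $L_{i} + \epsilon H$.) By \eqref{projdiv} and Lemma \ref{positive}, the class
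\[
\pair{L}{L} + \epsilon \pair{L}{H} = \pair{L}{L + \epsilon H + f^{*}A}
\]
is pseudo-effective. Letting $\epsilon \to 0$ proves the claim.

Let $B$ be any very ample divisor on $X$, and let $C$ be the intersection of $n-1$ general members of $|B|$. Then $C$ is a curve that meets $f^{-1}(U)$ and is not contracted by $f$. So $R = f(C)$ is a curve meeting $U$, and $C \subset X_{R}$. By the claim,
\[
\pair{L}{L} \cdot f_{*}C = f^{*}\pair{L}{L} \cdot B^{n-1} \geq 0.
\]
Proposition \ref{key} gives $M|_{X_{R}} \equiv 0$, and so $M \cdot B^{n-1} = M \cdot C = 0$. By Lemma \ref{hodge} (2) we have $M \equiv 0$, that is, $L \equiv f^{*}D$.

Now consider the general case. If $Z$ is a point, then $L \equiv 0$. Otherwise choose resolutions $\phi: X' \to X$ and $\mu: Z' \to Z$ such that $f$ lifts to a fibration $f': X' \to Z'$; when $f$ is birational, take $Z' = X'$. Then $\phi^{*}L \equiv f'^{*}D'$ for some divisor $D'$, trivially if $f$ is birational and by the smooth case if not. Every curve contracted by $\mu$ is the image of a curve on $X'$, and $\phi^{*}L$ has degree zero on the latter. Hence $D'$ is $\mu$-numerically trivial. Since $Z$ is $\mathbb{Q}$-factorial, $D = \mu_{*}D'$ is $\mathbb{R}$-Cartier, and $D' - \mu^{*}D = 0$ by (C). Therefore $\phi^{*}L \equiv \phi^{*}f^{*}D$, which gives $L \equiv f^{*}D$.
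\end{proof}

\section{Triviality on a General Fiber} \label{generalsection}

We now apply Proposition \ref{key} to a positive part $P$. Since $P$ is movable, Lemma \ref{positive} shows directly that $\pair{P}{P}$ is pseudo-effective, with no information about the special fibers.

\begin{proof}[Proof of Theorem \ref{general}]
The hypotheses are preserved by resolving $X$, so let $X$ be smooth, of dimension $n$. If $Z$ is a point, take $Y = X$ and $D = 0$. If $f$ is birational, take $Y = Z' = X$ and $D = L$. From now on $0 < \dim Z < n$.

\medskip
\emph{Step 1: the model.} By the flattening theorem \cite{Ray72} and resolution of singularities, there is a resolution $Z' \to Z$ such that the main component of $X \times_{Z} Z'$ is flat over $Z'$. Let $X'$ be the normalization of this component, and let $\psi: Y \to X'$ be a resolution that is an isomorphism over the smooth locus. Write $\phi: Y \to X$ and $g: Y \to Z'$ for the induced maps. The map $\phi$ is an isomorphism over a dense open subset of $Z$, and all fibers of $X' \to Z'$ have dimension $r = n - \dim Z$. Consequently:
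\begin{itemize}
\item[(a)] No $\phi$-exceptional prime divisor dominates $Z'$.
\item[(b)] If $V \subset Z'$ is closed of codimension at least $2$, then so are the images of $g^{-1}(V)$ in $X'$ and in $X$. In particular, $g$-exceptional divisors are both $\psi$-exceptional and $\phi$-exceptional.
\end{itemize}

We use the notation of Section \ref{pairingsection} for the fibration $g$. Set $P = P_{\sigma}(\phi^{*}L)$. A linear system without fixed components restricts to one on a general fiber, so $P|_{F}$ is movable for a very general fiber $F$. Since $P|_{F} \leq \phi^{*}L|_{F}$, we get
\[
P|_{F} \leq P_{\sigma}(\phi^{*}L|_{F}) \equiv 0.
\]
Thus $P|_{F}$ and $-P|_{F}$ are both pseudo-effective, and $P \cdot H^{r-1} \cdot F = 0$.

Choose $D$ in the class $\pair{P}{H}$ and set $M = P - g^{*}D$. By Lemma \ref{positive}, both $D$ and $\pair{P}{P}$ are pseudo-effective. Let $V \subset Z'$ be the closed set over which the fibers of $g$ have dimension greater than $r$. It has codimension at least $2$ because $Y$ is irreducible. Proposition \ref{key} shows that, for a curve $R \subset Z' \setminus V$ meeting $U$,
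\begin{equation} \label{overcurves}
\pair{P}{P} \cdot R \geq 0 \quad \Longrightarrow \quad M|_{Y_{R}} \equiv 0.
\end{equation}

\medskip
\emph{Step 2: $M$ is numerically equivalent to a $\phi$-exceptional divisor.} Let $B$ be very ample on $X$. By (b), the intersection of $n-1$ general members of $|B|$ avoids $\phi(g^{-1}(V))$. It also avoids the set over which $\phi$ is not an isomorphism. Its preimage $C \subset Y$ is therefore a curve of class $(\phi^{*}B)^{n-1}$, and $R = g(C)$ is a curve that avoids $V$ and meets $U$. Since $\phi^{*}B$ is nef, $g^{*}\pair{P}{P} \cdot C \geq 0$. So \eqref{overcurves} gives
\[
\phi_{*}M \cdot B^{n-1} = M \cdot C = 0.
\]
By Lemma \ref{hodge} (2), $\phi_{*}M \equiv 0$. Hence $M \equiv E$, where $E = M - \phi^{*}\phi_{*}M$ is $\phi$-exceptional.

\medskip
\emph{Step 3: $M$ is numerically equivalent to a $g$-exceptional divisor.} By (a), no component of $E$ dominates $Z'$. Suppose that some component maps onto a prime divisor $\Theta \subset Z'$. Choose $c \in \mathbb{R}$ so that the coefficients of $E' = E - c\,g^{*}\Theta$ along the prime divisors mapping onto $\Theta$ are all non-negative and at least one is zero. For general $t \in \Theta$, the divisor $E'$ is then effective near the fiber $Y_{t}$, and $Y_{t} \not\subset \Supp(E')$.

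We may take $t$ on a general complete intersection curve $R$ of very ample divisors on $Z'$, with $R = Z'$ if $Z'$ is a curve. This curve avoids $V$, meets $U$, and satisfies $\pair{P}{P} \cdot R \geq 0$. The set $g^{-1}(R)$ is locally cut out by $\dim Z' - 1$ equations, so its components have dimension at least $r+1$, and none of them lies in a fiber. Thus $Y_{t} \subset g^{-1}(R) = Y_{R}$, and \eqref{overcurves} shows that $E'$ is numerically trivial on $Y_{t}$.

If $\Supp(E')$ met the connected fiber $Y_{t}$, some curve in $Y_{t}$ would meet $\Supp(E')$ without lying in it, and $E'$ would have positive degree on that curve. So no component of $E'$ maps onto $\Theta$. Treating each $\Theta$ in this way, we obtain
\[
E = g^{*}D_{0} + E_{0}
\]
with $D_{0}$ a divisor on $Z'$ and $E_{0}$ a $g$-exceptional divisor. Now $\pair{E_{0}}{H} = 0$, since this class is represented by a divisor supported in codimension at least $2$. By \eqref{projdiv} and \eqref{normalized} we get $D_{0} \equiv \pair{E}{H} = \pair{M}{H} = 0$. Therefore $M \equiv E_{0}$.

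\medskip
\emph{Step 4: positive parts.} Write $E_{0} = E^{+} - E^{-}$ with $E^{+}$ and $E^{-}$ effective and $g$-exceptional. Then
\[
P + E^{-} \equiv g^{*}D + E^{+}.
\]
The divisor $g^{*}D$ is the pullback of a pseudo-effective divisor on $X'$. By (b) and Lemma \ref{exceptional} for $\psi$, the right side has positive part $P_{\sigma}(g^{*}D)$. By (b) and Lemma \ref{exceptional} for $\phi$,
\[
P \leq P_{\sigma}(P + E^{-}) \leq P_{\sigma}(\phi^{*}L + E^{-}) = P,
\]
so the left side has positive part $P$. Hence $P_{\sigma}(\phi^{*}L) \equiv P_{\sigma}(g^{*}D)$.
\end{proof}

\end{document}
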